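# All eccentricities of a Helly graph in O(m log n) time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $O(m\log n)$-time algorithm for the diameter, the center and all eccentricities of a Helly graph. The best previous bound for these problems was $O(m\sqrt n)$. The algorithm also applies to absolute retracts of bipartite graphs. The same method computes the Wiener index in both classes in $O(m\sqrt n)$ time. Finally, we find a central vertex of a $k$-Helly graph in $\tilde O(km^{3/2})$ expected time, which answers a question of Ducoffe.

## 1. Introduction

Graphs are finite, simple, connected and unweighted, with $n\ge2$ vertices and $m$ edges. We write $d$ for the distance and $B(w,r)=\{v:d(w,v)\le r\}$ for a ball. The *eccentricity* of $v$ is $\max_w d(w,v)$. The largest eccentricity is the *diameter*, the smallest is the *radius*, and a vertex attaining the radius is *central*. The *Wiener index* is the sum of all pairwise distances.

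Breadth-first search (BFS) from every vertex computes these quantities in $O(nm)$ time. Under standard hypotheses, this is essentially optimal for general sparse graphs [1, 14].

A graph is **Helly** if every family of pairwise intersecting balls has a common vertex. Helly graphs are the discrete analogues of hyperconvex spaces, and every graph embeds isometrically in one. In particular, they exclude no minor and no induced subgraph. We also consider two related classes.

- A bipartite graph is **bipartite Helly** if the same property holds for *half-balls*, the intersections of balls with one side of the bipartition. These are the absolute retracts of bipartite graphs [3]. They include chordal bipartite graphs and cube-free median graphs.
- A graph is **$k$-Helly** if a family of balls has a common vertex whenever every $k$ or fewer of its members do.

### Previous results

**Diameter and eccentricities.** Ducoffe and Dragan [12] computed the diameter of a Helly graph in randomized $\tilde O(m\sqrt n)$ time. Dragan, Ducoffe and Guarnera [7] computed all eccentricities deterministically in $O(m\sqrt n)$ time, and in $O(\delta^2m)$ time for hyperbolicity $\delta$. For bipartite Helly graphs, Ducoffe [9] computed the diameter in randomized $\tilde O(m\sqrt n)$ time. He obtained all eccentricities only in the chordal bipartite case.

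**Radius.** Dragan, Ducoffe, Habib and Viennot [8] compute the value of the radius in both classes by a Monte Carlo algorithm in $O(m\log^3n)$ time. Their general theorem gives $O(km\log^3 n)$ for $k$-Helly graphs. The radius of a Helly graph determines its diameter only to within one.

**Central vertices.** A weighted central vertex can be found in randomized $\tilde O(m\sqrt n)$ time in Helly graphs [10] and in bipartite Helly graphs [5]. Chalopin, Chepoi, Dragan, Ducoffe and Vaxès [5] overcame this "$O(\sqrt n\,m)$ barrier" for cube-free median graphs, with an $O(n\log^2n)$ algorithm. Ducoffe [10] asked whether a central vertex of a $k$-Helly graph can be found in truly subquadratic time for fixed $k\ge3$.

**Sums of distances.** Ducoffe computed the medians of a Helly graph in randomized $\tilde O(m\sqrt n)$ time [10], and the Wiener index of a *chordal* Helly graph in $\tilde O(m^{3/2})$ time [11]. We know of no earlier truly subquadratic algorithm for the Wiener index of general Helly graphs.

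### New results

As in the work above, the input is promised to belong to the class. Arithmetic on weights takes unit time.

**Theorem 1.** Let $G=(V,E)$ be Helly or bipartite Helly. Given a nonempty set $M\subseteq V$ of sources and offsets $a:M\to\mathbb Z$, the values
$$F(v)=\max_{w\in M}\bigl(a(w)+d(w,v)\bigr),\qquad v\in V,$$
can all be computed deterministically in $O(m\log(|M|+1))$ time and $O(m)$ space.

With $M=V$ and $a=0$, this gives all eccentricities in $O(m\log n)$ time. The diameter, the radius and all central vertices follow.

**Corollary 2.** In both classes, given positive real weights $c$ on $M$, all vertices $v$ minimizing $\max_{w\in M}c(w)d(w,v)$ can be found deterministically in $O(m\log^2n)$ time.

**Theorem 3.** In both classes, given nonnegative weights $c$ on $V$, the sums $\sum_w c(w)d(w,v)$ for all $v\in V$ can be computed deterministically in $O(m\sqrt n)$ time. In particular, so can the Wiener index and all medians.

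**Theorem 4.** Given $k\ge2$ and a $k$-Helly graph, a central vertex can be found by a Las Vegas algorithm in $O(k\,(m\log n)^{3/2})$ expected time.

### Method

Our method resembles the one behind the linear-time diameter algorithms of Oostveen, Paulusma and van Leeuwen for $H$-free graphs [13]. There, the possible ends of a diametral path fall into a few groups. One BFS, from a member with minimal neighborhood, then settles a whole group. In a Helly graph a group need not have such a member, but the intersection of the members' balls can take its place.

These intersections also appear in the algorithm of Ducoffe and Dragan [12] for small eccentricities. That algorithm grows all groups in lockstep and pays $O(m)$ for each unit of radius. We instead grow each group to its own radius, until it reaches a prescribed volume, in the spirit of [2].

The main new step is Lemma 7. It merges two groups of *different* radii exactly, in time proportional to the sizes of their local descriptions. As a result, $O(m)$ work reduces the number of groups by a constant factor.

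## 2. Preliminaries

For $X\subseteq V$, let $N(X)$ be the set of vertices with a neighbor in $X$, and let $\operatorname{vol}(X)=\sum_{x\in X}\deg x$. A subgraph is *isometric* if its distances agree with those of $G$. All congruences are modulo 2.

We precompute the degrees. To test membership in a small set, we write it into a global array indexed by $V$ and erase it after use. This takes time proportional to the size of the set.

Let $G$ be bipartite, and let $\sigma(v)\in\{0,1\}$ be the side of $v$. Put
$$D(w,r)=\{v: d(w,v)\le r,\ d(w,v)\equiv r\}.$$
For $r\ge0$ these sets are exactly the nonempty half-balls, and $D(w,r)$ is the set of ends of walks of length $r$ from $w$. By cutting or concatenating walks, for $r,s\ge0$ we have
$$D(w,r)\cap D(v,s)\ne\emptyset\iff v\in D(w,r+s).\tag{1}$$

A **cell** is a nonempty intersection of one or more half-balls. If some cells intersect pairwise, then so do all the half-balls defining them. Hence, in a bipartite Helly graph,
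$$\text{pairwise intersecting cells have a common vertex.}\tag{2}$$

### The bipartite double

We use a standard construction (see [4]). For a Helly graph $G$, let $\hat G$ have vertex set $V\times\mathbb Z_2$, with $(u,0)$ adjacent to $(v,1)$ when $d(u,v)\le1$. It has $2n$ vertices and $2m+n$ edges.

Its half-balls are
$$D((w,i),r)=B(w,r)\times\{i+r\}.$$
Pairwise intersecting half-balls lie on the same side and project to pairwise intersecting balls. So $\hat G$ is bipartite Helly. The same formula shows that
$$d_{\hat G}((w,i),(v,j))=\min\{r\ge d(w,v): r\equiv i+j\}.\tag{3}$$

### Aligned instances

Call an instance of Theorem 1 *aligned* if $G$ is bipartite Helly and $a(w)\equiv\sigma(w)$ for all $w\in M$. It suffices to solve aligned instances.

If $G$ is bipartite Helly, split $M$ by the parity of $a(w)-\sigma(w)$. For the odd part, add 1 to every offset and subtract 1 from the answer. Then take the pointwise maximum over the nonempty parts.

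If $G$ is Helly, pass to $\hat G$ with sources $(w,a(w)\bmod 2)$ and the same offsets. By (3), the answer at $(v,j)$ is the least integer that is at least $F(v)$ and congruent to $j$. Thus $F(v)$ is the smaller of the answers at $(v,0)$ and $(v,1)$.

## 3. Eccentricities

Fix an aligned instance. For a nonempty *group* $A\subseteq M$, put
$$F_A(v)=\max_{w\in A}\bigl(a(w)+d(w,v)\bigr).$$
Then $F_A(v)\equiv\sigma(v)$, so $F_A$ changes by exactly 1 along every edge. For an integer $t$, define
$$S_A(t)=\{v:F_A(v)\le t\},$$
$$X_A(t)=\{v\in S_A(t):\sigma(v)\equiv t\}=\bigcap_{w\in A}D(w,t-a(w)).$$
Every neighbor of a vertex of $S_A(t)\setminus X_A(t)$ lies in $X_A(t)$. In particular, $X_A(t)$ is a cell whenever $S_A(t)\ne\emptyset$.

The first lemma says that one BFS serves a whole group. It adapts known properties of centers of Helly graphs [6, 7, 9, 12].

**Lemma 5.** Suppose that $X=X_A(t)$ is nonempty.

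(a) If $j\ge0$ and $v\in X_A(t+j)$, then $D(v,j)$ meets $X$.

(b) If $F_A(v)\ge t$, then $F_A(v)=t+d(v,X)$.

(c) The set $S_A(t+1)$ equals $X\cup N(X)$. It induces an isometric subgraph with exactly $\operatorname{vol}(X)$ edges.

*Proof.* (a) The half-balls $D(w,t-a(w))$, $w\in A$, all contain $X$. By (1), each meets $D(v,j)$. Apply (2).

(b) Put $j=F_A(v)-t$. Part (a) gives $d(v,X)\le j$. The reverse inequality holds because $F_A\le t$ on $X$ and $F_A$ changes by 1 along each edge.

(c) We have $N(X)\subseteq X_A(t+1)$, and (a) with $j=1$ gives equality. Hence
$$S_A(t+1)=X_A(t)\cup X_A(t+1)=X\cup N(X).$$
The sets $X$ and $N(X)$ lie on opposite sides, so the induced edges are exactly the edges incident with $X$.

For isometry, take $u,v\in X\cup N(X)$ at distance $\ell\ge1$. By induction, it suffices to find a neighbor of $u$ in $X\cup N(X)$ at distance $\ell-1$ from $v$. If $u\in X$, the next vertex on any shortest path will do.

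If $u\in N(X)$, consider the cells $X$, $D(u,1)$ and $D(v,\ell-1)$. The second meets both of the others. If $v\in X$, then $\ell$ is odd and $v\in X\cap D(v,\ell-1)$. If $v\in N(X)$, then $\ell$ is even and any neighbor of $v$ in $X$ lies in $D(v,\ell-1)$. By (2), the three cells have a common vertex, which is the required neighbor. ∎

### Summaries

A **summary** of a group $A$ consists of:

- an integer $t$ such that $S=S_A(t)$ is nonempty;
- a list of the vertices of $S$, with the value of $F_A$ at each;
- an isometric subgraph $H$ of $G$ with $S\subseteq V(H)$, stored with its own adjacency lists.

Its *size* is $|E(H)|$, and its *cell* is $X=X_A(t)$. Since $H$ is connected, a summary of size at most $b$ has $|S|\le b+1$ and occupies $O(b+1)$ space. The group $A$ itself is not stored.

A summary determines $F_A$ everywhere. The values on $S$ are stored, and by Lemma 5(b) the others come from one BFS started at the set $X$.

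A singleton $\{w\}$ has a summary of size 0: take $t=a(w)$ and let $H$ be the single vertex $w$.

**Lemma 6 (growing).** Let $0\le b<m$. In $O(b+1)$ time, a summary of size at most $b$ can be turned into a summary of the same group that has size at most $b$ and whose cell has volume greater than $b$.

*Proof.* Let $t^*\ge t$ be least with $\operatorname{vol}(X_A(t^*))>b$. It exists because, for large $s$, the set $X_A(s)$ is a whole side and has volume $m$. If $t^*=t$, which we can check from the degrees, keep the summary.

Otherwise, let $L_s=\{v:F_A(v)=s\}$. By Lemma 5(c), for $s\ge t$ the layer $L_{s+1}$ consists of the neighbors of $L_s$ outside $S_A(s)$. We generate the layers one at a time by BFS.

Since $X_A(s)$ is the disjoint union of $X_A(s-2)$ and $L_s$, two counters maintain the volumes. Updating them requires only the degrees of the new vertices. We can therefore stop at $t^*$ *without scanning the adjacency lists of $L_{t^*}$*.

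Let the new subgraph be $H^*=G[S_A(t^*)]$. By Lemma 5(c), it is isometric and has $\operatorname{vol}(X_A(t^*-1))\le b$ edges. We build it by scanning the adjacency lists of $X_A(t^*-1)$.

Every edge scanned by the BFS belongs to $H^*$. Moreover, no generated layer is empty: if $L_{s+1}=\emptyset$ with $s\ge t$, then $S_A(s)=V$ by connectivity, so $s\ge t^*$. The total time is $O(b+1)$. ∎

**Lemma 7 (merging).** Suppose that $A$ and $A'$ have summaries of size at most $b$ whose cells intersect. Then a summary of $A\cup A'$ of size at most $b$ can be computed in $O(b+1)$ time.

*Proof.* Denote the data of the two summaries by $t,S,H,X$ and $t',S',H',X'$, with $t\le t'$. Put $Y=X\cap X'$. Since $Y\neq\emptyset$, we have $t\equiv t'$. We claim that
$$F_A(v)=t+d_{H'}(v,Y)\qquad\text{for all }v\in S'\setminus S.\tag{4}$$

Let $j=F_A(v)-t\ge1$. By Lemma 5(a), $D(v,j)$ meets $X$. It also meets $X'$:

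- If $j$ is even, then $\sigma(v)\equiv t'$, so $v\in X'\cap D(v,j)$.
- If $j$ is odd, then $v\in S'\setminus X'$, so every neighbor of $v$ lies in $X'\cap D(v,j)$.

By (2), $D(v,j)$ meets $Y$. Together with Lemma 5(b), this gives
$$j=d(v,X)\le d(v,Y)\le j.$$
The subgraph $H'$ is isometric and contains $v$ and $Y$. This proves (4).

Now run one BFS from $Y$ *inside $H'$*. By (4) and the values stored on $S$, we obtain $F_A$ on all of $S'$. Hence we know $F_{A\cup A'}=\max(F_A,F_{A'})$ on $S'$. The set
$$S_{A\cup A'}(t')=\{v\in S':F_A(v)\le t'\}$$
contains $Y$ and is contained in $V(H')$. Output this set and its values, with threshold $t'$ and subgraph $H'$. ∎

### Proof of Theorem 1

We maintain a partition of $M$ into groups, each with a summary, starting from singletons. While the number $N$ of groups is at least 5, perform the following round.

1. Set $b=\lfloor4m/N\rfloor$, so that $b<m$.
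2. Apply Lemma 6 to every summary. Each cell now has volume at least $b+1>4m/N$.
3. Find a maximal collection of disjoint pairs of groups whose cells intersect.
4. Merge each pair by Lemma 7.

The initial summaries have size 0, and $b$ never decreases from one round to the next. So the size hypotheses of both lemmas always hold.

For Step 3, process the groups in any order. Keep the cell of each processed, unpaired group marked with the name of that group. If the next cell contains a marked vertex, pair the two groups and erase the marks of the earlier one. Otherwise, mark the new cell. Each cell has at most $b+1$ vertices, so the whole round takes $O(N(b+1))=O(m)$ time and space.

The unpaired groups have pairwise disjoint cells, each of volume greater than $4m/N$. Since $\operatorname{vol}(V)=2m$, fewer than $N/2$ groups are unpaired. Thus fewer than $3N/4$ groups remain after the round.

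After $O(\log(|M|+1))$ rounds, at most four groups remain. One BFS per group recovers its function $F_A$ on all of $V$, and $F$ is the pointwise maximum of these functions. ∎

### Proof of Corollary 2

For $\lambda\ge0$, let $r_w$ be the largest integer $i<n$ with $c(w)i\le\lambda$. It can be found by binary search. Apply Theorem 1 with $a(w)=-r_w$. The vertices with $F(v)\le0$ are exactly those with objective value at most $\lambda$. So one test of $\lambda$ takes $O(m\log n)$ time.

The optimum occurs in one of the $|M|$ sorted lists $(c(w)i)_{0\le i<n}$, which we represent implicitly. We use the standard search in sorted lists. Take the middle element of each remaining list, weighted by the length of that list, and test the weighted median $\lambda$ of these elements. If $\lambda$ is feasible, record the result and discard all candidates at least $\lambda$. Otherwise, discard all candidates at most $\lambda$.

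Each test discards at least a quarter of the remaining candidates, so there are $O(\log n)$ tests. The last feasible test gives the optimum and all optimal vertices. ∎

## 4. Sums of distances

One search also computes the *sum* of the distances from a group, provided the members' half-balls share a vertex.

**Lemma 8.** Let $G$ be bipartite Helly and let $A\subseteq V$. Suppose that a given vertex $p$ lies in $X_w:=D(w,\rho_w)$ for every $w\in A$. Given each ball $B(w,\rho_w)$ with its distances from $w$, the sums $\sum_{w\in A}c(w)d(w,v)$ for all $v\in V$ can be computed in time
$$O\Bigl(m+\sum_{w\in A}|B(w,\rho_w)|\Bigr).$$

*Proof.* Define
$$\psi_w(v)=d(v,X_w),\qquad \Psi(v)=\sum_{w\in A}c(w)\psi_w(v),\qquad z(v)=\sum_{w\in A:\ v\in X_w}c(w).$$
Outside $B(w,\rho_w)$ we have $d(w,v)=\rho_w+\psi_w(v)$. Inside this ball, $\psi_w$ is 0 on $X_w$ and 1 elsewhere. Hence the required sum at $v$ is
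$$\Psi(v)+\sum_{w\in A}c(w)\rho_w+\sum_{w\in A:\ v\in B(w,\rho_w)}c(w)\bigl(d(w,v)-\rho_w-\psi_w(v)\bigr).$$
One scan of the given balls yields the last term and $z(v)$ for all $v$. It remains to compute $\Psi$.

Each $X_w$ lies on the side of $p$, so $\psi_w(v)\equiv d(v,p)$. Thus $\psi_w$ changes by exactly 1 along every edge.

Fix $v\ne p$ and consider the half-balls
$$D(p,d(v,p)-1)\quad\text{and}\quad D(w,\rho_w+\psi_w(v)-1)\ \text{ for } w\in A \text{ with } v\notin X_w.$$
The numbers $d(v,p)-1$ and $\psi_w(v)-1$ that occur here are nonnegative and have the same parity. If they are even, all these half-balls contain $p$. If they are odd, all contain $N(p)$. By (1), each of them also meets $D(v,1)$. So by (2), some neighbor $u$ of $v$ lies in all of them.

This neighbor satisfies $d(u,p)=d(v,p)-1$. By (1), it also satisfies $\psi_w(u)=\psi_w(v)-1$ whenever $v\notin X_w$. When $v\in X_w$, every neighbor of $v$ has $\psi_w=1$.

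So $u$ minimizes all the functions $\psi_w$ over $N(v)$ simultaneously. The weights are nonnegative, so $u$ also minimizes $\Psi$ over $N(v)$. Writing $c(A)=\sum_{w\in A}c(w)$, we have $\Psi(u)=\Psi(v)-c(A)+2z(v)$. Therefore
$$\Psi(v)=c(A)-2z(v)+\min\{\Psi(u'):u'\in N(v),\ d(u',p)=d(v,p)-1\}.$$
Starting from $\Psi(p)=0$, we evaluate this recurrence in BFS order from $p$, in $O(m)$ time. ∎

### Proof of Theorem 3

First let $G$ be bipartite Helly. Initially every vertex is an unprocessed source. We add up the contributions of the sources in stages. Consider a stage that starts with $N$ unprocessed sources. If $N=1$, one BFS finishes the computation.

Otherwise, put $b=\lfloor m/\sqrt N\rfloor<m$. For each unprocessed source $w$, let $\rho_w$ be least such that $X_w=D(w,\rho_w)$ has volume greater than $b$. Lemma 6, applied to $\{w\}$ with offset $\sigma(w)$, produces $B(w,\rho_w)$ and its distances in $O(b+1)$ time.

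For each vertex $x$, maintain the number $h(x)$ of unprocessed sources $w$ with $x\in X_w$. As long as more than $N/2$ sources are unprocessed,
$$\sum_x\deg(x)\,h(x)=\sum_{w\text{ unprocessed}}\operatorname{vol}(X_w)>\frac N2\cdot\frac m{\sqrt N}.$$
Hence some vertex $p$ has $h(p)>\sqrt N/4$. Find it by scanning the counters. By a BFS from $p$, find the group $A$ of unprocessed sources $w$ with $p\in X_w$. Add their contribution using Lemma 8, mark them as processed, and update the counters. Repeat until at most $N/2$ sources are unprocessed.

The stage handles at most $4\sqrt N$ groups, so it takes $O(m\sqrt N+N(b+1))=O(m\sqrt N)$ time. Since $N$ at least halves in each stage, the total time is $O(m\sqrt n)$.

If $G$ is Helly, run this algorithm on $\hat G$, with weight $c(w)$ at $(w,0)$ and weight 0 at $(w,1)$. By (3), the answers at $(v,0)$ and $(v,1)$ add up to
$$c(V)+2\sum_wc(w)d(w,v),$$
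from which we read off the required sum. ∎

## 5. A central vertex in a k-Helly graph

Throughout this section, $G$ is $k$-Helly and $j=\lceil12\ln n\rceil$. Samples are counted with multiplicity. We use the following observation twice.

> **(Q)** Take at least $kj$ sample vertices, and let $f(w)$ be the $j$-th largest distance from $w$ to a sample. Then the balls $B(w,f(w))$, $w\in V$, have a common vertex.

Indeed, each of these balls misses at most $j-1$ samples, so any $k$ of them share a sample.

We first need to test whether a family of balls has a common vertex. The next lemma is a Las Vegas variant, with offsets, of the radius theorem of [8]. It returns the optimal value but not a vertex attaining it.

**Lemma 9.** Given $a:V\to\mathbb Z$, the minimum of $F(v)=\max_w(a(w)+d(w,v))$ can be computed by a Las Vegas algorithm in $O(km\log^2n)$ expected time.

*Proof.* We maintain a set $U\subseteq V$ and a number $R\ge\min F$ such that $F(v)\ge R$ for all $v\notin U$. Initially $U=V$ and $R=\infty$. Once $U$ is empty, $R=\min F$.

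A phase draws $q=2kj$ independent uniform samples from $U$ and runs a BFS from each. A sample is *live* while it remains in $U$. While more than $kj$ samples are live, perform this step:

- Compute $f$ as in (Q) from the live samples, and choose $w$ maximizing $a(w)+f(w)$.
- Set $R\leftarrow\min\{R,\,a(w)+f(w)\}$.
- Delete from $U$ all $v$ with $d(w,v)\ge f(w)$.

By (Q), $\min F\le a(w)+f(w)$. Each deleted vertex has $F(v)\ge a(w)+f(w)\ge R$. So the invariant is preserved. Each step kills at least $j$ samples, so a phase has at most $k$ steps.

At the start of the phase, one bucket sort gives every vertex a list of the samples in decreasing order of distance, in $O(nq)$ time. A step scans each list up to its $j$-th live entry, unlinking dead entries, and runs one BFS. A phase therefore takes $O(qm)$ time.

The vertices deleted in a phase are those of $U$ lying in a union of at most $k$ sets of the form $\{v:d(w,v)\ge r\}$ with $0\le r<n$. This union contains at least half of the samples, and there are at most $n^{2k}$ possible unions. By Hoeffding's inequality, a fixed union that contains less than a quarter of $U$ receives at least half of the samples with probability at most $e^{-q/8}\le n^{-3k}$.

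Hence a phase deletes at least a quarter of $U$ with probability at least $1-n^{-k}\ge1/2$. The expected number of phases is $O(\log n)$. ∎

### Proof of Theorem 4

Compute the radius $r$ by Lemma 9. Let $\Delta\ge1$ be an integer, chosen below. We maintain:

- a family $\mathcal B$ of balls that includes $B(w,r)$ for every $w\in V$ and has nonempty intersection;
- a set $U$ containing $\bigcap\mathcal B$.

Initially $\mathcal B=\{B(w,r):w\in V\}$ and $U=V$. Lemma 9 tests whether a given ball meets $\bigcap\mathcal B$. To do so, add that ball to the family, let $-a(w)$ be the smallest radius prescribed at $w$, and check whether $\min F\le0$.

In each iteration, draw $kj$ independent uniform samples from $U$ and compute $f$ as in (Q). Call $h$ a *local minimum* if no neighbor of $h$ has a smaller value of $f$. Apply the first case that holds.

**Case 1: $f(w)>r$ for some $w$.** Replace $U$ by $U\cap B(w,r)$. This removes at least $j$ samples.

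**Case 2: $f(h)=0$ for some $h$.** The common vertex in (Q) must be $h$. Since $f\le r$, it is central. Return it.

**Case 3: every local minimum has degree greater than $\Delta$.** There are then fewer than $2m/\Delta$ local minima. Run a BFS from each, and return a vertex $x$ with $d(h,x)\le f(h)$ for every local minimum $h$. Such a vertex exists by (Q).

To see that $x$ is central, take any vertex $w$. Follow edges along which $f$ strictly decreases until a local minimum $h$ is reached. Then
$$d(w,x)\le d(w,h)+d(h,x)\le(f(w)-f(h))+f(h)\le r.$$

**Case 4: some local minimum $h$ has degree at most $\Delta$.** For each $u\in N(h)\cup\{h\}$, test whether $B(u,f(h)-1)$ meets $\bigcap\mathcal B$.

- If some test succeeds, add one such ball to $\mathcal B$ and intersect $U$ with it. Since $f(u)\ge f(h)$, this removes at least $j$ samples.
- If all tests fail, then the union of the tested balls, which is $B(h,f(h))$, misses $\bigcap\mathcal B$. Delete this ball from $U$. This removes at least $kj-(j-1)\ge j$ samples.

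Cases 1 and 4 preserve the invariants, and Cases 2 and 3 return a central vertex.

**Running time.** An iteration that does not return deletes from $U$ a ball or the complement of a ball, and that set contains at least $j$ samples. There are at most $2n^2$ such sets. A fixed set containing less than a $1/(8k)$ fraction of $U$ receives at least $j$ samples with probability at most
$$\binom{kj}{j}(8k)^{-j}\le(e/8)^j\le e^{-j}\le n^{-12}.$$
So, with probability at least $1/2$, an iteration either returns or deletes at least a $1/(8k)$ fraction of $U$. Since $U$ never becomes empty, the expected number of iterations is $O(k\log n)$.

Conditioned on the past, an iteration takes $O(\Delta km\log^2n)$ expected time, apart from the searches in Case 3, which occurs at most once. The total expected time is
$$O\bigl(\Delta k^2m\log^3n+m^2/\Delta\bigr).$$
If $\sqrt m\ge k\log^{3/2}n$, choose $\Delta=\lceil\sqrt m/(k\log^{3/2}n)\rceil$, which gives $O(k(m\log n)^{3/2})$. Otherwise, BFS from every vertex already meets this bound. ∎

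## 6. Remaining questions

Theorem 1 is optimal up to a factor of $\log n$, and we do not know whether that factor can be removed. We also do not know whether the bounds in Theorems 3 and 4 can be made near-linear.
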